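\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\V}{\mathcal V}

\title{Tiles without spectra in finite abelian $p$-groups:\\
a proof without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Kadir showed that there are translational tiles without spectra of
size $64$ in $\Z_4^4\times\Z_2^2$, of size $512$ in $\F_2^{13}$, and of size
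$2187$ in $\F_3^9$. Their proof rests on lists of coordinates and three
exhaustive computer searches. We give a short proof by hand, with the same
groups and the same cardinalities.

Each of our tiles is a stack of subgroups with a common tiling complement. A
spectrum would give a common transversal of their annihilators, and an
elementary argument shows that there is none. The same proof gives
non-spectral tiles in the smaller groups $\Z_4^4\times\Z_2$ and $\F_2^{12}$,
and in an elementary abelian $p$-group for every prime $p$.
\end{abstract}

\noindent\textbf{Keywords:} Translational tiles, spectral sets, common
transversals, Fuglede's conjecture.

\noindent\textbf{MSC (2020):} 20K01, 05B45, 43A40, 05D05.

\section{Introduction}

Fuglede~\cite{Fuglede} conjectured that the sets which tile Euclidean space by
translations are exactly those which carry an orthogonal basis of
exponentials. Both implications are false, and both were first refuted in
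finite abelian groups. Tao~\cite{Tao} found a spectral set that does not tile.
Kolountzakis and Matolcsi~\cite{KM} found a tile without a spectrum in
$\Z_6^5\times\Z_{15}$. Examples of the second kind were later obtained in rank
three~\cite{FMM} and in rank two~\cite{Zhang}.

The orders of the groups in these non-spectral examples have more than one
prime divisor. On the other hand, tiles are spectral in cyclic
$p$-groups~\cite{Laba} and in $\F_p^2$~\cite{IMP}.
Malikiosis~\cite[Conjecture~1.3]{Malikiosis} proposed the following.

\begin{conjecture}\label{conj}
If $G$ is a finite abelian group of prime-power order, then all tiles of $G$
are spectral.
\end{conjecture}

Fan and Kadir~\cite{FK} refuted this by proving the next theorem.

\begin{theorem}\label{thm:main}
One can give explicitly
\begin{enumerate}
\item a non-spectral tile $\Gamma\subset\Z_4^4\times\Z_2^2$ with $64$ points
and a $16$-point complement;
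\item a non-spectral tile $R_2\subset\F_2^{13}$ with $512$ points and a
$16$-point complement;
\item a non-spectral tile $R_3\subset\F_3^9$ with $2187$ points and a
$9$-point complement.
\end{enumerate}
\end{theorem}

Their proof, the only earlier one we know, is computer-assisted. It lists
thirty-four tiling complements point by point and evaluates their Fourier
transforms by machine. It then runs an exact-cover search and two clique
searches, the larger with $76{,}620$ nodes.

We prove Theorem~\ref{thm:main} by hand, using sets defined by formulas in
place of the lists in~\cite{FK}. The only numerical check is a table with
eight columns. With no extra work the proof also gives the following.

\begin{theorem}\label{thm:more}
There are non-spectral tiles in $\Z_4^4\times\Z_2$, in $\F_2^{12}$, and, for
every odd prime $p$, in $\F_p^d$ for all sufficiently large $d$.
\end{theorem}

The reduction we use is known. Stacking subgroups that share a complement,
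and exploiting the positivity of their Fourier transforms, is the method of
Kolountzakis and Matolcsi~\cite[Section~3]{KM}. The pigeonhole step appears
in Zhang's layer amplification~\cite{Zhang} and in the fiber--clique lemma
of~\cite{FK}. We also use the description of the largest intersecting families
of words, due to Greenwell and Lov\'asz~\cite{GL}, with a Fourier proof in the
manner of Alon, Dinur, Friedgut and Sudakov~\cite{ADFS}. Both tools are proved
below. What is new is the three families of subgroups and the arguments that
they have no common transversal. The two families in $2$-groups were suggested
by the Peres--Mermin parity proof of quantum contextuality~\cite{Mermin,Peres},
which is not needed to read the proofs.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:transversal}
gives the reduction. Sections~\ref{sec:exp4},~\ref{sec:f2} and~\ref{sec:f3}
treat the three examples and are independent of one another.

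\section{Finite Fourier preliminaries}\label{sec:prelim}

Let $H$ be a finite abelian group with dual $\widehat H$, both written
additively. We identify $\Z_N^n$ with its dual by
$\chi_w(h)=\exp(2\pi\ii\,w\cdot h/N)$, and for $A\subset H$ we put
$\widehat{\1_A}(\chi)=\sum_{h\in A}\overline{\chi(h)}$.

\begin{definition}
We write $A\oplus B=H$ if addition $A\times B\to H$ is a bijection. Then $A$
is a \emph{tile} with \emph{complement} $B$. The set $A$ is \emph{spectral} if
some $\Lambda\subset\widehat H$, called a \emph{spectrum}, restricts to an
orthogonal basis of $\C^A$. This means that $|\Lambda|=|A|$ and
$\widehat{\1_A}(\lambda-\lambda')=0$ for all distinct
$\lambda,\lambda'\in\Lambda$.
\end{definition}

For a subgroup $V\le\widehat H$, let $V^\perp\le H$ be its annihilator. Then
\begin{equation}\label{eq:perp}
 |V^\perp|=|H|/|V|,\qquad \widehat{\1_{V^\perp}}=|V^\perp|\,\1_V .
\end{equation}
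All our base tilings come from one observation: if a homomorphism
$\varphi:H\to K$ maps $A$ bijectively onto $K$, then $A\oplus\ker\varphi=H$.

Over $\F_p$ we use this observation in the following form. Let $W$ be a space
of functions $\F_p^m\to\F_p$, taken \emph{modulo constants}, with basis
$F_1,\dots,F_n$. Put
\begin{equation}\label{eq:A}
 H=\F_p^n,\qquad A=\{(F_1(\omega),\dots,F_n(\omega)):\omega\in\F_p^m\},
\end{equation}
and identify $w\in\widehat H=\F_p^n$ with $\sum_i w_iF_i\in W$.

\begin{definition}
A \emph{chart} is a subspace $V=\langle G_1,\dots,G_m\rangle$ of $W$ such that
$(G_1,\dots,G_m)$ is a bijection $\F_p^m\to\F_p^m$.
\end{definition}

If $V$ is a chart, then $|A|=p^m$ and $A\oplus V^\perp=H$. Indeed, pairing
with $G_1,\dots,G_m$ is a linear map $H\to\F_p^m$ with kernel $V^\perp$. It
sends the point of $A$ indexed by $\omega$ to
$(G_1(\omega),\dots,G_m(\omega))$ plus a constant vector.

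\section{The transversal obstruction}\label{sec:transversal}

Let $\V$ be a family of subgroups of $\widehat H$. A \emph{common transversal}
of $\V$ is a set $S\subset\widehat H$ that contains exactly one element of each
coset of each $V\in\V$. We call the nonzero elements of $\bigcup_{V\in\V}V$
\emph{forbidden}, since no two elements of a common transversal can differ by
one of them.

\begin{lemma}\label{lem:stack}
Suppose that $A\oplus V^\perp=H$ for all $V\in\V$, and that $\V$ has no common
transversal. Let $L$ be a finite abelian group, and choose $V_\ell\in\V$ for
$\ell\in L$, with repetitions allowed, so that every forbidden element lies in
some $V_\ell$. Then
\[
 R=\bigcup_{\ell\in L}\bigl(V_\ell^\perp\times\{\ell\}\bigr)\subset H\times L
\]
has $|H||L|/|A|$ points, tiles with complement $A\times\{0\}$, and is not
spectral.
\end{lemma}

\begin{proof}
The tiling holds in each layer $H\times\{\ell\}$. Put $q=|H|/|A|$. Every
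$V\in\V$ has index $|V^\perp|=q$, and $|R|=q|L|$. By~\eqref{eq:perp},
\[
 \widehat{\1_R}(w,0)=q\cdot|\{\ell\in L:w\in V_\ell\}|,
\]
which is nonzero when $w$ is forbidden.

Suppose that $\Lambda\subset\widehat H\times\widehat L$ is a spectrum of $R$.
For some $\eta\in\widehat L$ the set $S=\{w:(w,\eta)\in\Lambda\}$ has at least
$q$ elements. By orthogonality, no two of them have a forbidden difference. So
for each $V\in\V$, the set $S$ meets each of the $q$ cosets of $V$ at most
once, and hence exactly once. This makes $S$ a common transversal, a
contradiction.
\end{proof}

\section{A \texorpdfstring{$64$}{64}-point example in an
\texorpdfstring{exponent-$4$}{exponent-4} group}\label{sec:exp4}

Let $H=\Z_4^3$. Writing $abc$ for $(a,b,c)$, put
\[
 A=\{000,\,100,\,010,\,001,\,103,\,310,\,031,\,333\},\qquad
 V=\langle102,\,020\rangle,\qquad V'=\langle131,\,002\rangle .
\]
Let $\V$ consist of the six subgroups obtained from $V$ and $V'$ by cyclic
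shifts of the coordinates.

\begin{proposition}\label{prop:exp4}
The annihilator of each member of $\V$ is a complement of $A$, and $\V$ has no
common transversal.
\end{proposition}

\begin{proof}
The annihilators of $V$ and $V'$ are the kernels of the two homomorphisms
$H\to\Z_4\times\Z_2$ in the following table.
\[
\begin{array}{c|cccccccc}
 h&000&100&010&001&103&310&031&333\\ \hline
 (h_1+2h_3,\ h_2\bmod2)&00&10&01&20&30&31&21&11\\
 (h_1-h_2+h_3,\ h_3\bmod2)&00&10&30&11&01&20&21&31
\end{array}
\]
Both are bijective on $A$. Since $A$ is invariant under cyclic shifts, the
first assertion follows.

We have $V=\{(j,2m,2j):j,m\in\Z_4\}$ and $V'=\{(j,-j,j+2m):j,m\in\Z_4\}$. With
indices read modulo $3$, the following vectors $w$ are therefore forbidden:
\begin{enumerate}
\item[(a)] the nonzero vectors with all coordinates even;
\item[(b)] the vectors with $w_k$ odd, $w_{k+1}$ even and $w_{k+2}=2$ for some
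$k$;
\item[(c)] the vectors with all coordinates odd, other than $\pm111$.
\end{enumerate}

Suppose that $S$ is a common transversal. Then $|S|=8$, so by (a) it has
exactly one element $s(u)$ in each residue class $u\in\Z_2^3$. Write
$\bar u=u+111$. By (c),
\[
 s(\bar u)-s(u)=(\varepsilon(u),\varepsilon(u),\varepsilon(u)),
 \qquad \varepsilon(u)=\pm1\in\Z_4 .
\]
Let $e_k$ be a standard basis vector of $\Z_2^3$. By (b), the vectors $s(u)$
and $s(u+e_k)$ agree in coordinate $k+2$. So do $s(\bar u)$ and
$s(\bar u+e_k)$. Subtracting gives $\varepsilon(u+e_k)=\varepsilon(u)$ for all
$u$ and $k$, so $\varepsilon$ is constant. But
$\varepsilon(\bar u)=-\varepsilon(u)$ by definition, and $1\ne-1$ in $\Z_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~(1)]
Distribute the six subgroups over the eight elements of $L=\Z_4\times\Z_2$,
using each at least once. Lemma~\ref{lem:stack} gives a $64$-point
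non-spectral tile $R\subset\Z_4^4\times\Z_2$ with complement $A\times\{0\}$.
The set $\Gamma=R\times\{0\}$ tiles $\Z_4^4\times\Z_2^2$ with the $16$-point
complement $A\times\{0\}\times\Z_2$. It is not spectral, because a spectrum of
$\Gamma$ would restrict to a spectrum of $R$.
\end{proof}

\section{An elementary binary example}\label{sec:f2}

Let $x,y,z,t$ be the coordinates on $\F_2^4$. In~\eqref{eq:A} take
\[
 W=\langle x,\,y,\,z,\,t,\,xy,\,xz,\,xt,\,yz\rangle .
\]
This gives a $16$-point set $A\subset\F_2^8$. Each element of $W$ has a unique
expression
\[
 c\,yz+\delta x+(1+x)a_0+xa_1,\qquad
 c,\delta\in\F_2,\quad a_0,a_1\in U=\langle y,z,t\rangle .
\]
We regard $c,a_0,a_1$ as linear maps on $W$. Identify $U$ with the additive
group of $\F_8$, and let $\V$ consist of the following $7+8$ subspaces:
\begin{enumerate}
\item[(I)] $V_\theta=\{\delta x+(1+x)a+x(\theta a):\delta\in\F_2,\ a\in U\}$,
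for $\theta\in\F_8\setminus\{0\}$;
\item[(II)] $\langle Y,Z,x,\,t+YZ\rangle$ and $\langle Y,Z,t,\,x+YZ\rangle$,
for $Y\in\{y,y+x\}$ and $Z\in\{z,z+x\}$.
\end{enumerate}
All of them are charts. In (I), the generators given by $a=y,z,t$ restrict to
a basis of $U$ on each of the hyperplanes $x=0$ and $x=1$, and the generator
$x$ tells these hyperplanes apart. In (II), the generators are a triangular
change of the coordinates $Y,Z,x,t$. Note also that
$V_1=\langle x,y,z,t\rangle$.

\begin{proposition}\label{prop:f2}
The family $\V$ has no common transversal.
\end{proposition}

\begin{proof}
Suppose that $S$ is one, and let $S_0$ and $S_1$ be its parts with $c=0$ and
$c=1$.

\emph{Step 1: one of $a_0,a_1$ is constant on each part.}
Two elements of $S_c$ cannot differ in both $a_0$ and $a_1$, since their
difference would lie in some $V_\theta$. Suppose that two of them differ in
$a_0$. Then they have the same $a_1$. Any third element differs in $a_0$ from
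one of these two, and so has this $a_1$ as well. Thus some $a_i$ is constant
on $S_c$.

The cosets of $V_1$ are indexed by the pair $(c,a_0+a_1)$, so $a_0+a_1$ maps
$S_c$ bijectively onto $U$. Hence $|S_c|=8$, and $a_{1-i}$ takes every value
on $S_c$. The substitution $x\mapsto x+1$ permutes $\V$ and exchanges $a_0$
with $a_1$. We may therefore assume that $a_0$ is constant on $S_0$.

\emph{Step 2: passing from $S_0$ to $S_1$.}
Let $s\in S_0$, and let $Y,Z$ be as in (II). The coset $s+YZ+V_1$ contains an
element $s'\in S_1$, say $s'=s+YZ+\lambda Y+\mu Z+m$ with $\lambda,\mu\in\F_2$
and $m\in\langle x,t\rangle$. If $m\ne0$, then $s'-s$ is forbidden by (II).
Hence
\begin{equation}\label{eq:move2}
 s'=s+YZ+\lambda Y+\mu Z .
\end{equation}
For $Y=y$ and $Z=z$, this shows that $a_1(s')$ and $a_1(s)$ have the same
coefficient of $t$. Since $a_1$ takes every value on $S_0$, it is not constant
on $S_1$. So $a_0$ is constant on $S_1$ too.

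\emph{Step 3: the contradiction.}
Setting $x=0$ in~\eqref{eq:move2} gives $\lambda y+\mu z=a_0(s')-a_0(s)$.
Thus $\lambda$ and $\mu$ do not depend on $s$, $Y$ or $Z$. Adding any one of
the four functions $YZ+\lambda Y+\mu Z$ therefore maps $S_0$ into $S_1$. As
$|S_0|=|S_1|$ and the characteristic is $2$, it exchanges $S_0$ and $S_1$. So
adding all four preserves $S_0$. In their sum the linear terms cancel in
pairs, leaving
\[
 \bigl(y+(y+x)\bigr)\bigl(z+(z+x)\bigr)=x^2=x .
\]
Hence $S_0+x=S_0$, although $x$ is forbidden.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~(2)]
Distribute the fifteen charts over $L=\F_2^5$, using each at least once.
Lemma~\ref{lem:stack} gives a non-spectral tile $R_2\subset\F_2^{13}$ with
$16\cdot32=512$ points and the $16$-point complement $A\times\{0\}$.
\end{proof}

\section{An elementary ternary example}\label{sec:f3}

The argument is the same for every odd prime $p$, so we specialize to $p=3$
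only at the end. Let $x,y$ be the coordinates on $\F_p^2$. In~\eqref{eq:A}
take
\[
 W=\{c\,y^2+a(x)y+f(x)\ :\ c\in\F_p,\ \ a,f:\F_p\to\F_p\}
\]
modulo constants, a space of dimension $2p$. For $p=3$ this gives
\[
 A=\{(x,\,x^2,\,y,\,xy,\,x^2y,\,y^2):x,y\in\F_3\}\subset\F_3^6 .
\]
For $F\in W$, write $a_F$ for its coefficient function $a$. Let $\V$ consist
of the following subspaces:
\begin{enumerate}
\item[(I)] $\langle x,\ a(x)y+f(x)\rangle$, where $a$ vanishes nowhere and $f$
is arbitrary;
\item[(II)] $\langle Y,\ x+\kappa Y^2\rangle$, where $\kappa\ne0$ and
$Y=y+g(x)$ with $g$ arbitrary.
\end{enumerate}
They are charts, since in each case $x$ and $y$ can be recovered from the two
generators. The first step of the binary proof is replaced by the following
classical fact~\cite{GL,ADFS}.

\begin{lemma}\label{lem:star}
Let $p$ be an odd prime and let $T\subset\F_p^n$ with $|T|\ge p^{n-1}$. If any
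two elements of $T$ agree in some coordinate, then one coordinate is constant
on $T$.
\end{lemma}

\begin{proof}
Let $v\in\F_p^n$ have no zero coordinate. Then $T$ meets each of the $p^{n-1}$
cosets of $\langle v\rangle$ at most once, and hence exactly once. It follows
that $|T|=p^{n-1}$, and that $\widehat{\1_T}(\xi)=0$ whenever $\xi\ne0$ and
$\xi\cdot v=0$. Every $\xi$ with at least two nonzero coordinates is
orthogonal to such a $v$: make the nonzero products $\xi_iv_i$ cancel in pairs
$1,-1$, with one triple $1,1,-2$ if their number is odd.

Fourier inversion now gives $\1_T(a)=\sum_i\phi_i(a_i)$, and we may take the
$\phi_i$ to be real. If two of them were nonconstant, the sum would take at
least three values. So $\1_T$ depends on a single coordinate, and
$|T|=p^{n-1}$ forces that coordinate to be constant on $T$.
\end{proof}

\begin{proposition}\label{prop:f3}
The family $\V$ has no common transversal.
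\end{proposition}

\begin{proof}
Suppose that $S$ is one, and let $S_c$ be the part of $S$ on which the
coefficient of $y^2$ is $c$.

\emph{Step 1: one value of $a_s$ is constant on each part.}
Consider $T=\{a_s:s\in S_c\}\subset\F_p^p$. Any two functions in $T$ agree
somewhere, by (I). Since $S$ meets every coset of the chart
$\langle x,y\rangle$, every function $\F_p\to\F_p$ differs by a constant from
a member of $T$. So $|T|\ge p^{p-1}$, and Lemma~\ref{lem:star} gives
$i_c,b_c\in\F_p$ with
\[
 a_s(i_c)=b_c\qquad\text{for all }s\in S_c .
\]
Call $F\in W$ \emph{admissible} if $a_F(i_c)=b_c$, where $c$ is the
coefficient of $y^2$ in $F$. Thus all elements of $S$ are admissible.

\emph{Step 2: passing between the parts.}
We claim that, for $s\in S$, $\kappa\ne0$ and $Y=y+g(x)$,
\begin{equation}\label{eq:move3}
 s+\kappa Y^2\text{ is admissible}
 \quad\Longrightarrow\quad s+\kappa Y^2\in S .
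\end{equation}
Since $\langle x,Y\rangle$ is of type (I), the set $S$ contains an element
$s'=s+\kappa Y^2+\lambda Y+\mu x$ with $\lambda,\mu\in\F_p$. If $\mu\ne0$,
then $s'-s$ is forbidden by (II), so $\mu=0$. Adding $\lambda Y$ raises every
value of the coefficient function $a$ by $\lambda$. As $s+\kappa Y^2$ and $s'$
are both admissible, $\lambda=0$. This proves~\eqref{eq:move3}.

\emph{Step 3: the contradiction.}
Fix $c\in\F_p$ and $s\in S_c$, and put $h(x)=x-i_c$. Let $\kappa=\pm1$. The
function $s+\kappa(y+g)^2$ is admissible exactly when $g(i_{c+\kappa})$ has
one particular value, and it then lies in $S$. For such $g$, consider
\[
 s+\kappa(y+g)^2-\kappa(y+g-\kappa h)^2=s+2hy+h\,(2g-\kappa h).
\]
This function is admissible because $h(i_c)=0$. So it lies in $S$, by a second
use of~\eqref{eq:move3}. Writing $u=2g-\kappa h$, we obtain constants
$d_1,d_{-1}$ such that, for every function $u:\F_p\to\F_p$,
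\begin{equation}\label{eq:u}
 u(i_{c+1})=d_1\ \text{ or }\ u(i_{c-1})=d_{-1}
 \quad\Longrightarrow\quad s+2hy+hu\in S .
\end{equation}

If $i_{c+1}\ne i_{c-1}$ for some $c$, use that $c$. Choose $u$ with
$u(i_{c+1})=d_1$ and $u(i_{c-1})=d_{-1}+1$, and put $u'=u-1$. Otherwise all
the $i_c$ are equal, since $p$ is odd. In that case take any $c$, let $u$ be
the constant $d_1$, and let $u'$ equal $d_1$ at $i_c$ and $d_1-1$ elsewhere.

In both cases~\eqref{eq:u} applies to $u$ and to $u'$, and $hu-hu'=h$. So two
elements of $S$ differ by $h$. But $h=x$ in $W$, and $x$ is forbidden.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~(3)]
Let $p=3$. In (I) we may rescale the second generator and add to it an affine
function of $x$. So we may assume that $a(0)=1$ and $f\in\{0,x^2,-x^2\}$,
which leaves $4\cdot3=12$ charts. A chart of type (II) is unchanged when a
constant is added to $g$. So we may assume that $g(0)=0$, which leaves
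$2\cdot9=18$ charts.

The three charts of type (I) with $a\equiv1$ consist of multiples of $x$ and
multiples of functions $y+g(x)$. These elements also lie in the other charts.
Hence the remaining $27$ charts contain every forbidden element. Index them by
$L=\F_3^3$. Lemma~\ref{lem:stack} gives a non-spectral tile
$R_3\subset\F_3^9$ with $81\cdot27=2187$ points and the $9$-point complement
$A\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
The tile in $\Z_4^4\times\Z_2$ is the set $R$ of Section~\ref{sec:exp4}. The
fifteen charts of Section~\ref{sec:f2} already fit into $L=\F_2^4$, which
gives a tile in $\F_2^{12}$. For odd $p$, apply Lemma~\ref{lem:stack} and
Proposition~\ref{prop:f3} with $L=\F_p^k$, where $p^k\ge|\V|$.
\end{proof}

\section{Concluding remarks}

Conjecture~\ref{conj} thus fails for every prime, even among elementary
abelian groups. Kadowaki~\cite{Kadowaki} has shown that all tiles of $\F_2^7$
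are spectral, and that so is every tile of $\F_2^d$ with a complement of at
most eight points. The complement size $16$ in the binary example is therefore
the smallest possible, and the least binary dimension with a non-spectral tile
lies between $8$ and $12$. We do not determine it. For odd $p$ the dimension
of our example grows with $p$, and the construction does not show whether one
dimension can serve for all primes.

\begin{thebibliography}{99}

\bibitem{ADFS}
N.~Alon, I.~Dinur, E.~Friedgut and B.~Sudakov, Graph products, Fourier
analysis and spectral techniques, \emph{Geom. Funct. Anal.} 14 (2004),
913--940.

\bibitem{FK}
S.~Fan and M.~Kadir, Translational tiles without spectra in finite abelian
$p$-groups, arXiv preprint, September 2026.

\bibitem{FMM}
B.~Farkas, M.~Matolcsi and P.~M\'ora, On Fuglede's conjecture and the
existence of universal spectra, \emph{J. Fourier Anal. Appl.} 12 (2006),
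483--494.

\bibitem{Fuglede}
B.~Fuglede, Commuting self-adjoint partial differential operators and a group
theoretic problem, \emph{J. Funct. Anal.} 16 (1974), 101--121.

\bibitem{GL}
D.~Greenwell and L.~Lov\'asz, Applications of product colouring,
\emph{Acta Math. Acad. Sci. Hungar.} 25 (1974), 335--340.

\bibitem{IMP}
A.~Iosevich, A.~Mayeli and J.~Pakianathan, The Fuglede conjecture holds in
$\Z_p\times\Z_p$, \emph{Anal. PDE} 10 (2017), 757--764.

\bibitem{Kadowaki}
A.~Kadowaki, Fuglede's conjecture holds in $\F_2^7$, arXiv:2610.24022.

\bibitem{KM}
M.~N.~Kolountzakis and M.~Matolcsi, Tiles with no spectra,
\emph{Forum Math.} 18 (2006), 519--528.

\bibitem{Laba}
I.~\L aba, The spectral set conjecture and multiplicative properties of roots
of polynomials, \emph{J. London Math. Soc.} (2) 65 (2002), 661--671.

\bibitem{Malikiosis}
R.~D.~Malikiosis, A linear programming approach to Fuglede's conjecture in
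$\Z_p^3$, \emph{Sampl. Theory Signal Process. Data Anal.} 22 (2024).

\bibitem{Mermin}
N.~D.~Mermin, Simple unified form for the major no-hidden-variables theorems,
\emph{Phys. Rev. Lett.} 65 (1990), 3373--3376.

\bibitem{Peres}
A.~Peres, Incompatible results of quantum measurements,
\emph{Phys. Lett. A} 151 (1990), 107--108.

\bibitem{Tao}
T.~Tao, Fuglede's conjecture is false in 5 and higher dimensions,
\emph{Math. Res. Lett.} 11 (2004), 251--258.

\bibitem{Zhang}
T.~Zhang, Both directions of Fuglede's conjecture fail in dimension two,
arXiv:2607.15632.

\end{thebibliography}

\end{document}
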